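\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lmm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem*{condL}{Condition L}
\newcommand{\R}{\mathbb R}
\newcommand{\IP}{\mathbb P}
\newcommand{\IE}{\mathbb E}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\Po}{\mathtt P_\omega}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\EE}{\mathcal E}
\newcommand{\BB}{\mathcal B}
\newcommand{\MM}{\mathcal M}
\newcommand{\KK}{\mathcal K}
\newcommand{\NN}{\mathcal N}
\newcommand{\UU}{\mathcal U}
\newcommand{\nn}{\mathbf n}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Leb}{\operatorname{Leb}}

\title{Sharp conditions for the quenched invariance principle\\
for the Knudsen billiard in a random tube}
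\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the billiard with cosine reflections in a stationary ergodic tube in
$\R^d$ whose boundary is locally Lipschitz. No ellipticity is assumed. For
$d\ge3$ we prove that the quenched invariance principle holds if and only if the
variational diffusion constant is positive, and that this is always so when the
boundary is uniformly Lipschitz. For uniformly Lipschitz planar tubes, it holds
if and only if the chords crossing one section have finite mean length. This is
strictly weaker than finiteness of the second moment of the jump. If a planar
tube of this kind contains a straight strip, we prove a quenched invariance
principle on the scale $\sqrt{n\log n}$, with an explicit variance. Finally, we
construct a smooth planar tube in which no normalization gives a Brownian limit.
\end{abstract}

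\section{Introduction}

When a gas is so rarefied that its molecules meet the walls of a pore far more
often than they meet each other, each molecule can be followed separately. In
Knudsen's model it flies along straight lines at unit speed, and leaves every
collision in a new random direction drawn from the cosine law. The resulting
motion is the Knudsen stochastic billiard, and the sequence of collision points
is the Knudsen random walk \cite{CPSV1}. For a long pore with irregular walls,
one wants to know when the motion along the pore is Brownian on large scales.

Comets, Popov, Sch\"utz and Vachkovskaia \cite{CPSV2} modelled the pore by a
stationary ergodic tube and proved a quenched invariance principle under four
hypotheses. The boundary is uniformly Lipschitz (their Condition L) and almost
everywhere continuously differentiable (Condition R). Points at bounded
horizontal distance communicate uniformly well (Condition P), which excludes long
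dead ends. Lastly, the horizontal jump has a finite second moment in equilibrium.
They showed that the last hypothesis is automatic for $d\ge3$, and that it fails
in a planar tube containing a straight strip. The invariance principle is in turn
the main hypothesis in their derivation of Fick's law \cite{CPSV3}. We know of no
later weakening of these assumptions.

In a flat strip the jumps are independent, and the correct scale is
$\sqrt{n\log n}$; see \cite{BGT,BT}. The same scale occurs in flat channels with
other reflection laws \cite{CFZ,BKT} and in the periodic Lorentz gas with infinite
horizon \cite{SV}. It was recently obtained for long-range conductances that are
independent and uniformly elliptic \cite{BD,CGW}. On the diffusive side, the
quenched results of \cite{GP,BCKW} for ergodic long-range conductances require
lower bounds, or negative moments, for the nearest-neighbour conductances. In
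one-dimensional long-range percolation, cut points can make the walk diffusive
although its jumps have infinite variance \cite{CS}.

In this paper we replace the hypotheses of \cite{CPSV2} by necessary and
sufficient conditions. The relevant quantity is the total horizontal length
$F(\alpha)$ of the chords that cross the section at $\alpha$. The second moment of
the jump is proportional to the arithmetic mean of $F$, but the diffusion constant
is bounded by the \emph{harmonic} mean of $F$. So it is enough that $F$ be finite.
Assuming only this, and without Conditions L, P and R, we show that the invariance
principle holds exactly when the diffusion constant is positive. Under Condition L
the constant is always positive, and finiteness of $F$ is also necessary. We then
find the limit in planar tubes that contain a strip. One might hope that every
tube satisfying Condition L has a Brownian limit after a suitable normalization;
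we show that this is false.

We use the environment viewed from the particle \cite{Koz,KV} and construct the
corrector by orthogonal projection, as in \cite{MP,BP,CPSV2}. Without Condition P
we have no integrability for the increments of the corrector between reference
points. We follow the lines of the harmonic current instead, along which the
increments are always integrable. Representing a current by a Markov chain is
classical \cite{LP}. We combine this with good points in the manner of \cite{BB}
and with the forward--backward decomposition of \cite{LZ}. The idea of controlling
the corrector only along the trajectory appears in \cite{BM}. The planar results
rest on a different observation: a function of finite energy is almost affine
along long chords. We derive it from an inequality of Dorronsoro \cite{Dor}.

Section~\ref{s_res} contains the definitions and the results. The corrector is
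studied in Section~\ref{s_cor}, and Section~\ref{s_en} gives the energy estimates
available under Condition L. The theorems are proved in Section~\ref{s_pf}. A
geometric lemma is deferred to the Appendix.

\section{Notation and results}\label{s_res}

Let $d\ge2$, let $e$ be the first coordinate vector, and put $\hat x=x\cdot e$. We
write $\UU$ for the projection on the other coordinates and $\BB(x,r)$ for open
balls. A \emph{random tube} is a random nonempty connected open set
$\omega\subset\{x:|\UU x|\le M\}$, with $M$ a constant, whose law $\IP$ is
stationary and ergodic under translations along $e$. Its sections are denoted by
$\omega_\alpha$. Throughout, we assume that near each boundary point $\omega$ is,
in suitable orthogonal coordinates, the region above a Lipschitz graph, and that
the surface measure $\nu$ on $\partial\omega$ satisfies
\[
 \ZZ:=\IE\,\nu\{x:0\le\hat x<1\}<\infty .
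\]
Vertical walls are allowed, and no uniformity is required. Where it is stated
explicitly, we also assume the following, which is Condition L of \cite{CPSV2}.

\begin{condL}
The radius of the neighbourhood and the Lipschitz constant can be chosen
independently of $\omega$ and of the boundary point.
\end{condL}

A boundary point $x$ is \emph{regular} if $\partial\omega$ is differentiable there,
and $\nn(x)$ is then the inner normal. By Rademacher's theorem $\nu$-almost all
points are regular. From a regular point $x$ the particle leaves in a direction $h$
with density $\gamma_d(h\cdot\nn(x))^+$ on $\mathbb S^{d-1}$. By the area formula,
the next collision point is regular and has the symmetric density
\[
 K(x,y)=\gamma_d\,\frac{((y-x)\cdot\nn(x))\,((x-y)\cdot\nn(y))}{|x-y|^{d+1}}\,
 \ind\{\text{the open segment }(x,y)\text{ lies in }\omega\}
\]
with respect to $\nu$. This defines the walk $(\xi_n)$, with quenched law $\Po$.
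The billiard $(X_t)$ runs through the same points at unit speed.

We call $\ell=(x,y)$ a \emph{chord}, write $I_\ell$ for the interval between
$\hat x$ and $\hat y$, and put
\[
 \Delta=\hat y-\hat x,\qquad \nabla u=u(y)-u(x),\qquad
 \mu(d\ell)=K(x,y)\,\nu(dx)\,\nu(dy).
\]
Projection along a fixed direction shows that $\mu$ is $\gamma_d$ times the
invariant measure on oriented lines, a line being counted once for each chord that
it carries. In particular, on the chords crossing the section at $\alpha$,
\begin{equation}\label{crofton}
 d\mu=\gamma_d\,|h\cdot e|\,du\,dh,\qquad u\in\omega_\alpha,\ h\in\mathbb S^{d-1},
\end{equation}
where $u$ is the crossing point and $h$ the direction. Our main quantity is
\[
 F(\alpha)=\int|\Delta|\,\ind\{\alpha\in I_\ell\}\,d\mu\in(0,\infty].
\]
A chord with direction $h$ has $|\Delta|\le2M/|\UU h|$. Hence
\begin{equation}\label{Fd3}
 F(\alpha)\le C|\omega_\alpha|\qquad\text{if }d\ge3,
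\end{equation}
while for $d=2$, all $t>0$ and all intervals $J$,
\begin{equation}\label{tail}
 \int_{|\Delta|\ge t}K(x,y)\,\nu(dy)\le\frac Ct,\qquad
 \mu\{|\Delta|\ge t,\ I_\ell\cap J\neq\emptyset\}\le\frac Ct\Big(1+\frac{|J|}t\Big).
\end{equation}

A measurable function of $\omega$ and of some points is \emph{stationary} if it is
unchanged when all its arguments are translated together along $e$. For a
stationary function $g$ of a chord, let
\[
 \langle g\rangle=\ZZ^{-1}\,\IE\int g\,\ind\{0\le\hat x<1\}\,d\mu .
\]
On functions of $(\omega,x)$, this is the expectation under a probability $\IQ$,
the equilibrium law of the environment viewed from the particle. Stationarity and
Fubini's theorem give, for stationary $g\ge0$ and $s\ge0$,
\begin{equation}\label{mtp}
 \langle g(x,y)\rangle=\langle g(y,x)\rangle,\qquad
 \Big\langle|\Delta|\int_{I_\ell}s(\alpha)\,d\alpha\Big\rangle
 =\ZZ^{-1}\,\IE[s(0)F(0)].
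\end{equation}
In particular, the second moment of the jump is
$\langle\Delta^2\rangle=\IE F(0)/\ZZ$. In the same way \eqref{crofton} gives the
mean flight time
\[
 \mathfrak m:=\langle|y-x|\rangle=\gamma_d|\mathbb S^{d-1}|\,\IE|\omega_0|/\ZZ<\infty .
\]
The difference between the chords crossing two sections consists of chords with an
end between them, and $\langle|\Delta|\rangle<\infty$. So $F$ is almost surely
either finite everywhere or infinite everywhere, and by ergodicity
$\IP[F(0)<\infty]\in\{0,1\}$. Finally, define
\begin{equation}\label{sigma}
 \sigma^2=\inf_f\big\langle(\Delta+\nabla f)^2\big\rangle\in[0,\infty],
\end{equation}
where $f$ ranges over all real stationary functions on $\partial\omega$, integrable
or not.

Let $B$ be a standard Brownian motion. We say that the \emph{quenched invariance
principle} holds if there is a constant $c>0$ such that, for almost every $\omega$
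and every regular starting point, $n^{-1/2}\hat\xi_{[n\cdot]}$ converges in law to
$cB$.

\begin{theo}\label{t1}
Suppose that $F(0)<\infty$ a.s., which is always true for $d\ge3$. Then
\begin{equation}\label{harm}
 \sigma^2\le\big(\ZZ\,\IE[1/F(0)]\big)^{-1}<\infty,
\end{equation}
and the quenched invariance principle holds if and only if $\sigma>0$. In that
case, for almost every $\omega$ and every regular starting point,
\[
 n^{-1/2}\hat\xi_{[n\cdot]}\Rightarrow\sigma B,\qquad
 t^{-1/2}\hat X_{t\cdot}\Rightarrow\sigma\mathfrak m^{-1/2}B .
\]
\end{theo}

\begin{theo}\label{t2}
Assume Condition L. Then $\sigma>0$, and the quenched invariance principle holds if
and only if $F(0)<\infty$ a.s. In particular, it always holds for $d\ge3$. If
$F(0)=\infty$ a.s., then $n^{-1/2}\max_{k\le n}|\hat\xi_k|\to\infty$ in
$\Po$-probability, for almost every $\omega$ and every regular starting point.
\end{theo}

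For $d=2$, a \emph{corridor} is a maximal open horizontal strip contained in
$\omega$. By ergodicity the corridors are not random.

\begin{theo}\label{t3}
Let $d=2$ and assume Condition L. Suppose that there is at least one corridor, and
let $\mathsf w$ be the sum of the squared widths of the corridors. Then, for almost
every $\omega$ and every regular starting point,
\[
 \frac{\hat\xi_{[n\cdot]}}{\sqrt{n\log n}}\Rightarrow
 \Big(\frac{\mathsf w}{\ZZ}\Big)^{1/2}B,\qquad
 \frac{\hat X_{t\cdot}}{\sqrt{t\log t}}\Rightarrow
 \Big(\frac{\mathsf w}{\pi\,\IE|\omega_0|}\Big)^{1/2}B .
\]
\end{theo}

For uniformly Lipschitz tubes there remains the planar case with $F=\infty$ and no
corridor. Here there is no general invariance principle.

\begin{theo}\label{t4}
There is a planar random tube with smooth boundary, satisfying Condition L, with
the following property. For almost every $\omega$ and every regular starting point,
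there is no sequence $a_n>0$, even one depending on $\omega$, such that
$a_n^{-1}\hat\xi_{[n\cdot]}\Rightarrow B$.
\end{theo}

\begin{rem}
(i) Theorems \ref{t1} and \ref{t2} contain the invariance principles of
\cite{CPSV2}, where $\IE F(0)<\infty$ is assumed. They apply to smooth tubes with
$\langle\Delta^2\rangle=\infty$; see Remark~\ref{r_ex}. The constant for the
billiard is printed in \cite[Theorem 2.2]{CPSV2} as $\sigma/\mathfrak m$, but the
time change used there and here gives $\sigma/\sqrt{\mathfrak m}$.

(ii) By \eqref{Fd3} and \eqref{harm}, $\sigma=0$ whenever $d\ge3$ and
$\IE[1/|\omega_0|]=\infty$. So narrow bottlenecks do destroy diffusivity, as was
suggested in the introduction of \cite{CPSV2}.

(iii) Two points are left open when Condition L fails. We do not treat planar tubes
with $F=\infty$. Also, when $\sigma=0$ we prove $n^{-1/2}\hat\xi_n\to0$ only in
probability with respect to the walk and the environment together.
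\end{rem}

\section{Environment viewed from the particle and properties of the corrector}
\label{s_cor}

Condition L is not assumed in this section.

\subsection{Ergodicity}

The next lemma is proved in the Appendix.

\begin{lmm}\label{l_vis}
\textup{(i)} For each $p\in\partial\omega$ there are $r,c>0$ and a set
$W_p\subset\partial\omega\cap\BB(p,1/c)$ with $\nu(W_p)\ge c$, such that
$K(x,w)\ge c$ for all regular $x\in\BB(p,r)$ and all $w\in W_p$.

\textup{(ii)} If $p,q\in\partial\omega$ lie on the boundary of an open ball
contained in $\omega$, and $0<r\le|p-q|$, then
$\mu(\BB(p,r)\times\BB(q,r))\ge c$ for some $c>0$.

Under Condition L the constants in \textup{(i)} are uniform, and the constant in
\textup{(ii)} depends only on $r$.
\end{lmm}

For bounded domains with almost everywhere $C^1$ boundary, the irreducibility
statement below follows from \cite{CPSV1}.

\begin{lmm}\label{l_irr}
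If $A\subset\partial\omega$ and $\mu(A\times A^c)=0$, then $A$ or $A^c$ is
$\nu$-null. The environment viewed from the particle is reversible and ergodic under
$\IQ$.
\end{lmm}

\begin{proof}
By Lemma~\ref{l_vis}(i), $\ind_A$ is a.e.\ constant near each $p\in\partial\omega$.
Call this constant the colour of $p$; it is locally constant. By part (ii), all the
boundary points nearest to a given $z\in\omega$ have the same colour, which we give
to $z$. If $z'$ is close to $z$, each nearest point of $z'$ is close to a nearest
point of $z$. So the colour is locally constant in $\omega$, hence constant. Every
boundary point is a limit of such nearest points, which proves the first claim.
Reversibility is \eqref{mtp}. A stationary set that is invariant for the walk is
null or conull for almost every $\omega$, and the ergodicity of $\IP$ finishes the
proof.
\end{proof}

\subsection{Construction of the corrector}

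Assume in the rest of this section that $F<\infty$. Since $\Delta$ need not be square
integrable, we first change the horizontal coordinate. The function $q$ below is the
stationary workload of a queue, as in \cite{Loy}.

\begin{lmm}\label{l_Y}
The bound \eqref{harm} holds. There is a stationary function $q$ on $\R$ such that
$Y(\alpha)=\alpha-q(\alpha)$ is Lipschitz, $Y'>0$ a.e., $Y(\alpha)/\alpha\to1$ as
$|\alpha|\to\infty$, and $\langle(Y(\hat y)-Y(\hat x))^2\rangle<\infty$.
\end{lmm}

\begin{proof}
Fix $N,\eps>0$. Let $s=\lambda\min(1/F,N)$, with $\lambda$ chosen so that
$\IE s(0)=1+\eps$. By the ergodic theorem,
$q(\alpha)=\sup_{\beta\le\alpha}\int_\beta^\alpha(1-s)$ is finite. From
$Y(\alpha)=\inf_{\beta\le\alpha}(\beta+\int_\beta^\alpha s)$ we get
$\min(1,s)\le Y'\le s$. As $q'$ is bounded and stationary, $q(\alpha)/\alpha$
converges a.s.\ at $\pm\infty$, and the limits are $0$ because $q$ is stationary. By
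the Cauchy--Schwarz inequality and \eqref{mtp},
\[
 \sigma^2\le\big\langle(Y(\hat y)-Y(\hat x))^2\big\rangle
 \le\frac{\IE[s(0)^2F(0)]}{\ZZ}\le\frac{\lambda(1+\eps)}{\ZZ}
 =\frac{(1+\eps)^2}{\ZZ\,\IE\min(1/F(0),N)} .
\]
Letting $\eps\to0$ and $N\to\infty$ gives \eqref{harm}.
\end{proof}

Fix one such $Y$, and write $Y(x)=Y(\hat x)$. Let $L^2_\nabla$ be the closure, for
the norm $\langle g^2\rangle^{1/2}$, of the gradients of bounded stationary
functions. By truncation and dominated convergence, it contains every square
integrable gradient of a stationary function. So $\sigma$ is the distance from
$\nabla Y$ to $L^2_\nabla$. Let $g$ be the projection of $\nabla Y$ on
$(L^2_\nabla)^\perp$. It is antisymmetric, and
\begin{equation}\label{harmonic}
 \langle g^2\rangle=\sigma^2,\qquad \int g(x,y)K(x,y)\,\nu(dy)=0\quad\text{a.e.}
\end{equation}
Choose bounded stationary $f_j$ with $\nabla f_j\to g-\nabla Y$ in $L^2$ and almost
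everywhere. The relation ``$f_j(y)-f_j(x)$ converges'' is an equivalence relation
containing $\mu$-almost every chord. By Lemma~\ref{l_irr} it has a conull class.
There is therefore a function $\psi$ on $\partial\omega$, unique up to an additive
constant, with $\psi(y)-\psi(x)=\lim_j(f_j(y)-f_j(x))$. This is the corrector. Its
differences are stationary, and $\varphi=Y+\psi$ is harmonic, with $\nabla\varphi=g$.

\subsection{Flow lines and sublinearity of the corrector}

We shall use the decomposition of \cite{LZ}. For a function $\phi$ and a path
$\xi_0,\dots,\xi_T$, let $D=K\phi-\phi$ and
$\MM_k=\phi(\xi_k)-\phi(\xi_0)-\sum_{i<k}D(\xi_i)$. If $\MM'$ is defined in the same
way from the reversed path, then
\begin{equation}\label{LZ}
 2(\phi(\xi_k)-\phi(\xi_0))=\MM_k-(\MM'_T-\MM'_{T-k})+D(\xi_0)-D(\xi_k),
 \qquad0\le k\le T.
\end{equation}

\begin{prop}\label{p_sub}
Suppose that $\sigma>0$. For almost every $\omega$ and $\nu$-almost every starting
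point, $\Po$-a.s., for every $\eps>0$,
\[
 \max_{k\le n}|\psi(\xi_k)|\le\eps\max_{k\le n}|\hat\xi_k|+o(\sqrt n).
\]
\end{prop}

\begin{proof}
\emph{Step 1: flow lines.} By \eqref{harmonic} and antisymmetry, the two marginals of
the measure $g^+d\mu$ coincide. So this measure defines a Markov chain $(\eta_n)$
whose environment process is stationary when the first step has the law
$\langle\,\cdot\,g^+\rangle/\langle g^+\rangle$. Here $\langle g^+\rangle>0$ because
$\sigma>0$. Extend the chain to $n\in\mathbb Z$, and let $\mathcal I$ be its invariant
$\sigma$-field.

By the Cauchy--Schwarz inequality, $L^2$ embeds continuously in $L^1$ of the law of a
step. Since $f_j$ is bounded, $E[\nabla f_j\mid\mathcal I]=0$, and so
$E[\nabla\psi\mid\mathcal I]=0$. On the other hand $g>0$ on every step, so
$v:=E[g\mid\mathcal I]\in(0,\infty)$. Birkhoff's theorem gives
\begin{equation}\label{flow}
 \psi(\eta_n)/n\to0,\qquad Y(\eta_n)/n\to v,\qquad\hat\eta_n/n\to v
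 \qquad(n\to\pm\infty).
\end{equation}

\emph{Step 2: sublinearity in density.} Let $m(\alpha)$ be the smallest median of
$\psi$ with respect to $\nu$ on $\{\alpha\le\hat x<\alpha+1\}$. Then
$m(\alpha)-\psi(x)$ is stationary. We claim that a.s., for every $\eps>0$,
\begin{equation}\label{dens}
 \Leb\{|\alpha|\le t:|m(\alpha)-m(0)|>\eps t\}=o(t).
\end{equation}
Let $J_n$ be the interval between $\hat\eta_n$ and $\hat\eta_{n+1}$, and put
\[
 w_n^R=\int_{J_n}\ind\{|m(\alpha)-\psi(\eta_n)|>R\}\,dY(\alpha).
\]
This sequence is stationary. It is dominated by the integrable variable
$|Y(\eta_{n+1})-Y(\eta_n)|$, and decreases to $0$ as $R\to\infty$. So its Birkhoff
averages have a limit that tends to $0$ a.s.\ as $R\to\infty$. By \eqref{flow}, for
large $t$ the intervals $J_n$ with $|n|\le2t/v$ cover $[-t,t]$, and
$\psi(\eta_n)=o(t)$ for these $n$. This proves \eqref{dens} with $dY$ in place of
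$\Leb$. To pass to $\Leb$, note that $Y'$ is stationary and positive, so the density
of $\{Y'<\delta\}$ tends to $0$ with $\delta$. We have obtained \eqref{dens} for a set
of tubes of positive probability. The property is translation invariant, so it holds
a.s.

\emph{Step 3: good points.} Let $G$ be the set of $x\in\partial\omega$ such that
$|\psi(x)-m(\hat x)|\le R$ and
\[
 \Leb\{|\alpha|\le t:|m(\hat x+\alpha)-m(\hat x)|>\eps t\}\le t/4
 \qquad\text{for all }t\ge R.
\]
This set is stationary, and by \eqref{dens} we may fix $R$ with $\IQ(G)>0$. Let
$x\in G$, and let $t\ge|\hat x|$ be larger than a constant depending on $\omega$. The
inequality $|m(\alpha)-m(\hat x)|\le2\eps t$ holds in $[-t,t]$ outside a set of
measure $t/2$, and so does $|m(\alpha)-m(0)|\le\eps t$. Some $\alpha$ satisfies both.
Hence
\begin{equation}\label{good}
 |\psi(x)|\le C(\omega,\eps)+3\eps|\hat x|\qquad(x\in G).
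\end{equation}

\emph{Step 4: excursions.} Start the walk from $\IQ(\,\cdot\mid G)$, and let $T$ be
its return time to $G$. By reversibility, the law of the excursion
$\xi_0,\dots,\xi_T$ in the environment is invariant under time reversal. Kac's formula
says that $E\sum_{i<T}h(\xi_i,\xi_{i+1})=\langle h\rangle/\IQ(G)$ for stationary
$h\ge0$. Apply \eqref{LZ} to $\psi$, and use Doob's inequality for $\MM$ and $\MM'$.
We obtain
\[
 E\max_{k\le T}|\psi(\xi_k)-\psi(\xi_0)|^2\le C\langle(\nabla\psi)^2\rangle/\IQ(G)<\infty .
\]
The successive excursions form a stationary sequence. By the Borel--Cantelli lemma,
the largest oscillation of $\psi$ during the first $n$ of them is a.s.\ $o(\sqrt n)$.
The walk started from $\IQ$ enters $G$ a.s., by Lemma~\ref{l_irr}. Now apply
\eqref{good} at the last visit to $G$ before time $k$.
\end{proof}

\section{Energy estimates under Condition L}\label{s_en}

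In this section $\omega$ is fixed and satisfies Condition L. Unless stated otherwise,
$c$ and $C$ depend only on $d$, $M$ and the constants in that condition. For a
function $u$ on $\partial\omega$ and an interval $J$, put
\[
 \Gamma u(x)=\int(\nabla u)^2K(x,y)\,\nu(dy),\qquad
 \EE(u)=\int\Gamma u\,d\nu,\qquad
 \EE_J(u)=\int_{\operatorname{dist}(\hat x,J)\le C}\Gamma u\,d\nu .
\]
The constant in $\EE_J$, like the others, may increase from line to line.

\subsection{Extension to the interior}

Condition L implies that $\nu(\BB(p,r))\ge cr^{d-1}$ for $p\in\partial\omega$ and
$r\le1$, and that a slab of unit length has $\nu$-measure at most $C$. It also gives
$a_0\in(0,1)$ such that any two points of $\bar\omega$ at distance at most $a_0$ are
joined in $\bar\omega$ by a path of diameter at most $2$.

\begin{lmm}\label{l_ext}
With each $u$ of locally finite energy one can associate a function $u^*$ on
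$\bar\omega$ with the following properties.
\begin{itemize}
\item[\textup{(a)}] $u^*(z)$ is an average of $u$ over a subset of $\BB(z,C)$. On a
subset of $\partial\omega\cap\BB(z,C)$ of measure at least $c$, we have
$|u(x)-u^*(z)|^2\le C\Gamma u(x)$. This inequality also holds for $x=z$ when $z$ is a
regular boundary point.
\item[\textup{(b)}] If $z,z'$ are joined by a path in $\bar\omega$ whose first
coordinate stays in $J$, then
\[
 |u^*(z)-u^*(z')|^2\le C(1+|J|)\,\EE_J(u).
\]
\end{itemize}
\end{lmm}

\begin{proof}
Take $r$ from Lemma~\ref{l_vis}(i) and a maximal $r/10$-separated set
$\{p_i\}\subset\partial\omega$. Let $u_i$ be the average of $u$ over $W_{p_i}$. Then
\begin{equation}\label{cell}
 |u(x)-u_i|^2\le C\Gamma u(x)\qquad\text{for regular }x\in\BB(p_i,r).
\end{equation}
For $z\in\bar\omega$, choose measurably an index $i(z)$ such that $p_{i(z)}$ is within
$r/10$ of a boundary point nearest to $z$. Put $u^*(z)=u_{i(z)}$. This gives (a).

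Let $c_1$ be the constant of Lemma~\ref{l_vis}(ii) for the radius $r/10$. Call $i,j$
adjacent if $|p_i-p_j|\le r/2$ or $\mu(\BB(p_i,r)\times\BB(p_j,r))\ge c_1$.
Integrating \eqref{cell} over the intersection of the two balls, or over the chords
joining them, we get for adjacent indices
\[
 |u_i-u_j|^2\le C\int_{\BB(p_i,r)\cup\BB(p_j,r)}\Gamma u\,d\nu .
\]
Consider the indices $i$ for which $p_i$ is within $r/5$ of a nearest point of $z$.
By Lemma~\ref{l_vis}(ii) they are pairwise adjacent, and they include $i(z')$ for all
$z'$ close to $z$. So a path yields a chain of adjacent indices. After loops are
erased, the chain has at most $C(1+|J|)$ terms, and the corresponding balls have
bounded overlap. The Cauchy--Schwarz inequality gives (b).
\end{proof}

Call $f_0$ an \emph{initial density} if it is a bounded probability density on
$\partial\omega$ with bounded support. For fixed $z_0\in\bar\omega$, the lemma and the
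connectedness of $\omega$ give
\begin{equation}\label{start}
 \Big|\int f_0u\,d\nu-u^*(z_0)\Big|^2\le C(\omega,f_0,z_0)\,\EE(u).
\end{equation}
For a regular point $x$, the density $K(x,\cdot)$ is a limit of initial densities in
total variation. So it suffices to prove our limit statements for walks started from
initial densities.

\subsection{Long chords in the plane}

Let $d=2$. For a function $V$ on $\R$, let $\beta_V(I)$ be the distance from $V$ to the
affine functions in the supremum norm on $I$. We write $\lambda I$ for the concentric
dilate of $I$. The next lemma is a form of the inequality of \cite{Dor}; we include a
short proof.

\begin{lmm}\label{l_dor}
If $V'\in L^2(\R)$, then
$\int_{|\Delta|\ge1}\beta_V(3I_\ell)^2\,d\mu\le C\|V'\|_2^2$.
\end{lmm}

\begin{proof}
Let $D$ be a dyadic interval of length $2^k$. The chords with
$2^k\le|\Delta|<2^{k+1}$ whose projection has its left end in $D$ satisfy
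$3I_\ell\subset11D$. By \eqref{tail} they have measure at most $C2^{-k}$. So it is
enough to bound $\sum_k\beta_k^2$, where
$\beta_k^2=2^{-k}\sum_{|D|=2^k}\beta_V(11D)^2$.

Write $V'=\sum_{j\in\mathbb Z}V_j'$, where $V_j\in L^2$ has frequencies of modulus in
$[2^{-j-1},2^{-j})$. For $j\le k$,
\[
 \sum_D\sup_{11D}V_j^2\le C\big(2^{-k}\|V_j\|_2^2+\|V_j\|_2\|V_j'\|_2\big)
 \le C2^j\|V_j'\|_2^2 .
\]
For $j>k$, Taylor's formula gives
$\sum_D\beta_{V_j}(11D)^2\le C2^{3k}\|V_j''\|_2^2\le C2^{3k-2j}\|V_j'\|_2^2$. Thus
$\beta_k\le C\sum_j2^{-|j-k|/2}\|V_j'\|_2$, and Young's inequality completes the proof.
\end{proof}

\begin{lmm}\label{l_aff}
If $\EE(u)<\infty$, there is a function $\rho\ge0$ of the chord, with
$\int_{|\Delta|\ge1}\rho^2d\mu\le C\EE(u)$, such that for $|\Delta|\ge1$ and any two
points $z,z'$ of $\ell$,
\[
 \Big|u^*(z')-u^*(z)-\frac{\hat z'-\hat z}{\Delta}\,\nabla u\Big|\le\rho(\ell).
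\]
We may take $\rho(\ell)^2\ge\EE_{I_\ell}(u)$.
\end{lmm}

\begin{proof}
Put $\rho_0^2=\EE_{I_\ell}(u)+\Gamma u(x)+\Gamma u(y)$. By \eqref{tail} and Fubini's
theorem, $\int_{|\Delta|\ge1}\rho_0^2\,d\mu\le C\EE(u)$.

Let $\delta=a_0/10$, and consider the bands $S_i=\R\times[(i-1)\delta,(i+1)\delta]$. At
most $C$ of them meet $\bar\omega$. For each $n\in\mathbb Z$ choose a point
$z_{i,n}\in\bar\omega\cap S_i$ with first coordinate $n\delta$, if there is one. Let
$V_i$ be continuous, and affine on each interval $[n\delta,(n+1)\delta]$. Its increment
on this interval is $u^*(z_{i,n+1})-u^*(z_{i,n})$ if both points exist, and $0$
otherwise. Lemma~\ref{l_ext}(b) gives $\|V_i'\|_2^2\le C\EE(u)$.

The point $z_{i,n}$ exists for every $n\delta$ in the projection of $\ell\cap S_i$. So,
by Lemma~\ref{l_ext}(b) again, $u^*(z)-V_i(\hat z)$ is constant on $\ell\cap S_i$ up to
an error $C\rho_0$. Hence on $\ell\cap S_i$ the function $u^*$ is within $C\rho_1$ of an
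affine function of $\hat z$, where $\rho_1=\rho_0+\sum_i\beta_{V_i}(I_\ell)$.

Either $\ell$ lies in one band, or it is covered by the bands whose central lines it
meets. In the second case, two consecutive such bands share a piece of $\ell$ of
horizontal length at least $\delta|\Delta|/(2M)$. Their affine functions differ by at
most $C\rho_1$ on that piece, and therefore by at most $C\rho_1$ on all of $I_\ell$. So
$u^*$ is within $C\rho_1$ of a single affine function along $\ell$. At the two ends,
$u^*$ differs from $u$ by at most $C\rho_0$. Take $\rho=C\rho_1$ and use
Lemma~\ref{l_dor}.
\end{proof}

\begin{lmm}\label{l_strip}
Suppose that $\omega\supset J\times(t_0-w,t_0+w)$ for an interval $J$, and let
$v(\alpha)=u^*(\alpha,t_0)$. For each $r_0\ge2$ there is $r\in[1,r_0]$ such that
$V(\alpha)=r^{-1}\int_\alpha^{\alpha+r}v$ satisfies, on the set of $\alpha$ with
$[\alpha,\alpha+r]\subset J$,
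\[
 \int(V')^2\le\frac{C_w\,\EE(u)}{\log r_0},\qquad
 |V(\alpha)-v(\alpha)|^2\le Cr\,\EE_{[\alpha,\alpha+r]}(u).
\]
In particular, if $L\ge4$ and $[0,L+\sqrt L]\subset J$, then
\begin{equation}\label{res}
 |v(L)-v(0)|^2\le C_w\frac L{\log L}\,\EE(u).
\end{equation}
\end{lmm}

\begin{proof}
Let $r\ge1$ and $[\alpha,\alpha+r]\subset J$. The segment from $(\alpha,t_0)$ to
$(\alpha+r,t_0+w/2)$ is part of a chord $\ell$. By Lemmas \ref{l_ext}(b) and
\ref{l_aff}, $|v(\alpha+r)-v(\alpha)|\le|\nabla u(\ell)|+C\rho(\ell)$. Distinct pairs
$(\alpha,r)$ give distinct lines, and in these coordinates the measure on lines is at
least $c_wr^{-3}d\alpha\,dr$. Hence
\[
 \int_1^\infty\frac{dr}r\int\Big(\frac{v(\alpha+r)-v(\alpha)}r\Big)^2d\alpha
 \le C_w\EE(u).
\]
This gives the first bound for some $r\le r_0$. The second is Lemma~\ref{l_ext}(b). For
\eqref{res}, take $r_0=\sqrt L$.
\end{proof}

\subsection{From energy to trajectories}

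Start the walk from an initial density $f_0$. For large $L$, let
$B_L=\{x\in\partial\omega:|\hat x|\le L\}$, let $T$ be the exit time from $B_L$, and let
$\mathcal H_L$ be the space of $u\in L^2(\nu)$ that vanish outside $B_L$. Put
\[
 R_L=\sup\Big\{\Big(\int f_0u\,d\nu\Big)^2:u\in\mathcal H_L,\ \EE(u)\le1\Big\}.
\]
We write $U=O_P(A)$ if $\Po[|U|>NA]$ is bounded by a universal function of $N$ that
tends to $0$, possibly after $A$ is multiplied by a constant.

\begin{lmm}\label{l_occ}
\textup{(a)} For any function $h\ge0$ of the chord,
\[
 \sum_{k<T}h(\xi_k,\xi_{k+1})=O_P\Big(R_L\int_{x\in B_L}h\,d\mu\Big).
\]
\textup{(b)} If $f\in\mathcal H_L$ and $|\int fu\,d\nu|\le\kappa\,\EE(u)^{1/2}$ for all
$u\in\mathcal H_L$, then
\[
 \max_{n\le T}\Big|\sum_{k<n}f(\xi_k)\Big|=O_P(\kappa\sqrt{R_L}).
\]
\end{lmm}

\begin{proof}
Let $K_L$ be the kernel killed outside $B_L$. For $u\in\mathcal H_L$ we have
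$\int u(I-K_L)u\,d\nu=\EE(u)/2$. Joining each point to the outside of the box and using
Lemma~\ref{l_ext}, we get $\|u\|_2^2\le CL^2\EE(u)$. So $I-K_L$ is invertible on
$\mathcal H_L$.

(a) The occupation density before time $T$ is $G=(I-K_L)^{-1}f_0$. From
$\int f_0G=\EE(G)/2$ we get $\int f_0G\le2R_L$. The process $G(\xi_{k\wedge T})$ is a
nonnegative supermartingale, so it stays below $NR_L$ with probability at least $1-2/N$.
The sum of the terms with $G(\xi_k)\le NR_L$ has mean at most
$NR_L\int_{x\in B_L}h\,d\mu$. Apply Markov's inequality.

(b) The function $\chi=(I-K_L)^{-1}f$ has $\EE(\chi)\le4\kappa^2$. Up to time $T$,
$\chi(\xi_n)-\chi(\xi_0)+\sum_{k<n}f(\xi_k)$ is a martingale. By (a), its bracket is
$O_P(R_L\kappa^2)$. Stopping when the bracket becomes large and using Doob's inequality,
we see that its maximum is $O_P(\kappa\sqrt{R_L})$. Finally, let $h_\lambda(x)$ be the
probability of visiting $\{|\chi|>\lambda\}$ before $T$, starting from $x$. By the
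Dirichlet principle, $\EE(h_\lambda)\le\EE(\min(|\chi|/\lambda,1))\le4\kappa^2/\lambda^2$.
So $\int f_0h_\lambda\le2\kappa\sqrt{R_L}/\lambda$, which bounds
$\max_{n\le T}|\chi(\xi_n)|$.
\end{proof}

\section{Proofs of the main results}\label{s_pf}

\subsection{Proof of Theorem \ref{t1}}

The bound \eqref{harm} is in Lemma~\ref{l_Y}. Suppose that $\sigma>0$. By
\eqref{harmonic}, $\varphi(\xi_n)$ is a martingale. By Lemma~\ref{l_irr} and the ergodic
theorem, its bracket divided by $n$ tends to $\sigma^2$, and the conditional Lindeberg
condition holds. Both statements are almost sure, for almost every $\omega$ and
$\nu$-almost every starting point. The invariance principle for martingales \cite{HH}
gives $n^{-1/2}\varphi(\xi_{[n\cdot]})\Rightarrow\sigma B$.

By Proposition~\ref{p_sub} and $Y(\alpha)/\alpha\to1$, for every $\eps>0$,
\[
 \max_{k\le n}|\varphi(\xi_k)-\hat\xi_k|\le\eps\max_{k\le n}|\hat\xi_k|+o(\sqrt n)
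 \qquad\text{a.s.}
\]
The choice $\eps=1/2$ shows that $n^{-1/2}\max_{k\le n}|\hat\xi_k|$ is tight. Letting
$\eps\to0$, we obtain $n^{-1/2}\hat\xi_{[n\cdot]}\Rightarrow\sigma B$. This extends to
every regular starting point, since $\xi_1$ has a density.

The time $\tau_n$ of the $n$th collision satisfies $\tau_n/n\to\mathfrak m$ a.s., by the
ergodic theorem. For $\tau_n\le t\le\tau_{n+1}$, the position $\hat X_t$ lies between
$\hat\xi_n$ and $\hat\xi_{n+1}$. The statement for the billiard follows by a time change.

Suppose now that $\sigma=0$. Given $\eps>0$, choose a stationary $f$ such that
$\phi(x)=\hat x+f(x)$ has $\langle(\nabla\phi)^2\rangle\le\eps$. Start from $\IQ$. Then
\eqref{LZ} with $T=n$ gives $E(\phi(\xi_n)-\phi(\xi_0))^2\le C\eps n$, while the law of
$f(\xi_n)$ does not depend on $n$. Hence $n^{-1/2}\hat\xi_n\to0$ in probability. This is
incompatible with the quenched invariance principle. \qed

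\subsection{Proof of Theorem \ref{t2}}

\emph{Positivity of $\sigma$.} Let $\phi(x)=\hat x+f(x)$, with $f$ stationary and
$\langle(\nabla\phi)^2\rangle<\infty$. By Lemma~\ref{l_ext}(a),
$|\phi^*(z)-\hat z|\le H(\hat z)$, where
\[
 H(\alpha)=C+\inf\big\{\lambda:\nu\{|\hat x-\alpha|\le C,\
 |f(x)|+C\Gamma\phi(x)^{1/2}>\lambda\}<c\big\}
\]
is finite and stationary. Since $\omega$ is connected and unbounded in both directions,
some path in $\omega$ crosses the slab $\{0\le\hat z\le t\}$ without leaving it.
Lemma~\ref{l_ext}(b) gives
\[
 \big(t-H(0)-H(t)\big)_+^2\le C(1+t)\,\EE_{[0,t]}(\phi).
\]
Take expectations, divide by $t^2$ and let $t\to\infty$. We find
$1\le C\ZZ\langle(\nabla\phi)^2\rangle$, so $\sigma>0$. If $F<\infty$, Theorem~\ref{t1}
now applies.

\emph{The case $F=\infty$.} Here $d=2$. We shall prove that $R_L=o(L)$ a.s. Then
Lemma~\ref{l_occ}(a) with $h=1$ shows that $T/L^2\to0$ in probability, which is the
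assertion of the theorem.

Let $S$ be the set of $\alpha$ such that any two points of $\bar\omega$ with first
coordinate $\alpha$ are joined by a path in $\bar\omega\cap\{|\hat z-\alpha|\le R\}$.
Sections of $\bar\omega$ are compact and $\omega$ is connected, so we can fix $R$ with
$\IP[0\in S]>0$. Constants may now depend on $R$. By the ergodic theorem, the gaps of $S$
in $[-t,t]$ have length $o(t)$. Choose a maximal $1$-separated sequence
$(\alpha_n)\subset S$ and points $z_n\in\omega$ with $\hat z_n=\alpha_n$.

Let $u\in\mathcal H_L$ with $\EE(u)\le1$, and let $V$ interpolate linearly the values
$V(\alpha_n)=u^*(z_n)$. Lemma~\ref{l_ext}(b) gives $\|V'\|_2\le C$. Also $V(2L)=0$ for
large $L$. In view of \eqref{start}, it is enough to show that $V(0)=o(\sqrt L)$,
uniformly in $u$.

Call a chord \emph{good} if $|\Delta|\ge20$ and both the second and the fourth fifth of
$I_\ell$ meet $S$. Then $I_\ell$ contains points $\alpha_n,\alpha_m$ at distance at least
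$|\Delta|/10$. At the points of $\ell$ with these first coordinates, $u^*$ differs from $V$
by at most $C\rho(\ell)$. So Lemma~\ref{l_aff} gives
$|V(\alpha_m)-V(\alpha_n)|\le|\nabla u|+C\rho$. For $\alpha\in I_\ell$, let
$A(\alpha,\ell)$ be the average of $V'$ over the dyadic interval that contains $\alpha$ and
has length in $(|\Delta|/2,|\Delta|]$. Comparing $V$ with an affine function on $3I_\ell$,
we obtain
\[
 |\Delta|\,|A(\alpha,\ell)|\le C\big(|\nabla u|+\rho+\beta_V(3I_\ell)\big).
\]
By Lemmas \ref{l_dor} and \ref{l_aff}, the function
\[
 \Phi(\alpha)=\int_{\ell\text{ good},\ \alpha\in I_\ell}|\Delta|\,A(\alpha,\ell)^2\,d\mu
 \qquad\text{satisfies}\qquad\int\Phi(\alpha)\,d\alpha\le C .
\]

Let $F_t(\alpha)$ be the contribution to $F(\alpha)$ of the good chords with
$|\Delta|\le t$. All sufficiently long chords crossing a given section are good, so
$F_t(0)\uparrow\infty$ a.s. Given $\delta>0$, fix $t$ with $\IP[F_t(0)<\delta^{-3}]<\delta$.
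By the ergodic theorem and Markov's inequality, for large $L$ we have
\[
 F_t(\alpha)\ge\delta^{-3}\quad\text{and}\quad\Phi(\alpha)\le(\delta L)^{-1}
\]
for all $\alpha\in[0,2L]$ outside a set of measure $C\delta L$. Each such $\alpha$ lies in
a dyadic interval of length at most $t$ on which the average of $V'$ has modulus at most
$\delta/\sqrt L$. Among the intervals with this property that are contained in $[0,2L]$,
take the maximal ones. They are disjoint, and contribute at most $2\delta\sqrt L$ to
$|\int_0^{2L}V'|$. The rest of $[0,2L]$ has measure at most $C\delta L+2t$, so by the
Cauchy--Schwarz inequality it contributes at most $C\sqrt{\delta L}$ for large $L$. As
$\delta$ is arbitrary, $V(0)=o(\sqrt L)$. \qed

\subsection{Proof of Theorem \ref{t3}}

Let $O$ be the set of heights $t$ for which the line $\R\times\{t\}$ meets
$\R^2\setminus\bar\omega$. It is open and, by ergodicity, not random. Under Condition L
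every component of $\R^2\setminus\bar\omega$ contains a disc of radius $c$. So $O^c$ is a
finite union of points and closed intervals. The interiors $H_j$ of these intervals give the
corridors $\R\times H_j$, of widths $w_j$.

Choose $\delta<a_0$ so small that the open $\delta$-neighbourhoods $\NN_j$ of the corridors
are disjoint. The ends of $H_j$ are limit points of $O$, so
$\IQ_j:=\langle\ind\{x\in\NN_j\}\rangle>0$. Every point of $\bar\omega\cap\NN_j$ is joined to
the central line of the $j$th corridor by a path of bounded diameter. Constants may now
depend on the corridors, on $\omega$ and on $f_0$. By \eqref{start} and \eqref{res},
\begin{equation}\label{RL}
 R_L\le CL/\log L .
\end{equation}

Fix $\eta\in(0,1/4)$ and let $L$ be a large integer. A chord is \emph{medium} if
$L^\eta\le|\Delta|\le L^{1-\eta}$. For $j\ge1$, let $\KK_j$ be the set of medium chords
contained in $\NN_j$, and let $\KK_0$ be the set of the other medium chords. Put
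\[
 J_j(\alpha)=\int_{\KK_j}|\Delta|\,\ind\{\alpha\in I_\ell\}\,d\mu,\qquad
 A_j=2(1-2\eta)w_j^2\quad(j\ge1),\qquad A_0=0 .
\]
By \eqref{tail}, $J_j\le C\log L$. Below, $o(\cdot)$ refers to $L\to\infty$ with $\eta$
fixed.

\emph{Step 1: the flux.} We claim that a.s.
\begin{equation}\label{flux}
 \int_{-3L}^{3L}(J_j(\alpha)-A_j\log L)^2\,d\alpha=o(L\log^2L).
\end{equation}
Let $t'\in O$ be rational. For small $\eps>0$, the set of $\alpha$ such that
$\{\alpha\}\times[t'-\eps,t'+\eps]$ misses $\bar\omega$ has positive density. Its gaps in
$[-s,s]$ are therefore $o(s)$. A line of slope $\theta$ through a point of the section at
$0$ crosses these heights over a horizontal length $2\eps/|\theta|$, within distance
$C/|\theta|$ of the origin. So for small $\theta$ it is blocked there.

It follows that, as $\theta\to0$, the chord of slope $\theta$ through $(0,t)$ satisfies
$|\theta\Delta|\to0$ if $t\in O$. If $t\in H_j$, then $|\theta\Delta|\to w_j$, and the chord
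eventually lies in $\NN_j$. We always have $|\theta\Delta|\le2M$. Now use \eqref{crofton}
with $\gamma_2=1/2$, counting both orientations and both signs of $\theta$. Dominated
convergence gives $J_j(0)/\log L\to A_j$ a.s. The bounded variables
$\sup_{L\ge L_0}(J_j(0)/\log L-A_j)^2$ thus decrease to $0$ as $L_0\to\infty$, and
Birkhoff's theorem applied to them proves \eqref{flux}.

\emph{Step 2: the other chords are negligible.} Let $\KK=\bigcup_{j\ge1}\KK_j$ and
$\Delta_k=\hat\xi_{k+1}-\hat\xi_k$. By \eqref{tail}, \eqref{RL} and Lemma~\ref{l_occ}(a), the
probability of a jump with $|\Delta|>L$ before time $T$ tends to $0$. Let $\KK'$ be the set of
chords outside $\KK$ with $|\Delta|\le L$. By \eqref{tail} and \eqref{flux}, for large $L$,
\[
 \int_{\KK'}\Delta^2\,\ind\{x\in B_L\text{ or }y\in B_L\}\,d\mu\le C\eta L\log L .
\]
For a symmetric set $\mathcal A$ of chords of bounded length, the drift
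$D_{\mathcal A}(x)=\int\Delta\ind_{\mathcal A}K(x,y)\nu(dy)$ satisfies
\begin{equation}\label{drift}
 \int D_{\mathcal A}\,u\,d\nu=-\tfrac12\int_{\mathcal A}\Delta\,\nabla u\,d\mu
 \qquad(u\in\mathcal H_L).
\end{equation}
So Lemma~\ref{l_occ}(b) applies to $D_{\KK'}\ind_{B_L}$ with $\kappa^2=C\eta L\log L$.
Part (a) of that lemma bounds the bracket of the compensated sum by $O_P(\eta L^2)$. Hence
\begin{equation}\label{negl}
 \max_{m\le T}\Big|\sum_{k<m}\Delta_k\ind_{\KK'}(\xi_k,\xi_{k+1})\Big|=O_P(\sqrt\eta\,L),
\end{equation}
with a constant that does not depend on $\eta$.

\emph{Step 3: the drift along a corridor.} Fix $j\ge1$, and let $u\in\mathcal H_L$ with
$\EE(u)\le1$. Apply Lemma~\ref{l_strip} to the $j$th corridor with $r_0=L^{\eta/2}$. We get
$r\le r_0$ and a function $V$ supported in $[-2L,2L]$, with $\|V'\|_2^2\le C/(\eta\log L)$ and
\begin{equation}\label{uV}
 |u(x)-V(\hat x)|^2\le C\Gamma u(x)+Cr\,\EE_{[\hat x,\hat x+r]}(u)
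 \qquad\text{for regular }x\in\NN_j .
\end{equation}
The two bounds in \eqref{tail}, with $t=L^\eta$, then give
\[
 \int_{\KK_j}(\nabla u-\nabla V)^2\,d\mu\le CrL^{-\eta}\le CL^{-\eta/2}.
\]
The integral of $\Delta^2$ over the medium chords meeting $[-2L,2L]$ is at most $CL\log L$.
So replacing $u$ by $V$ in the right-hand side of \eqref{drift}, with $\mathcal A=\KK_j$,
costs $o(\sqrt{L\log L})$. Since $\int V'=0$, \eqref{flux} gives
\[
 \int_{\KK_j}\Delta\,\nabla V\,d\mu=\int V'J_j\,d\alpha
 =\int V'(J_j-A_j\log L)\,d\alpha=o(\sqrt{L\log L}).
\]
By Lemma~\ref{l_occ}(b) and \eqref{RL},
\begin{equation}\label{drift0}
 L^{-1}\max_{m\le T}\Big|\sum_{k<m}D_{\KK}(\xi_k)\Big|\to0\quad\text{in probability}.
\end{equation}

\emph{Step 4: the bracket.} Let $b_j(x)=\int\Delta^2\ind_{\KK_j}K(x,y)\nu(dy)$, and put
\[
 f=\Big(b_j-\frac{A_j\log L}{\ZZ\IQ_j}\,\ind_{\NN_j}\Big)\ind_{B_L},\qquad
 P(\alpha)=\int_{\hat x\le\alpha}f\,d\nu .
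\]
For $|\alpha|\le L$, the integral of $b_j$ over $\{-L\le\hat x\le\alpha\}$ differs from
$\int_{-L}^\alpha J_j$ only through chords that cross one of the two end sections. These
contribute at most $CL^{1-\eta}\log L$. By \eqref{flux} and the ergodic theorem for the
surface measure of $\NN_j$, we get $\sup|P|=o(L\log L)$. With $u$ and $V$ as in Step~3,
\[
 \Big|\int V(\hat x)f\,d\nu\Big|=\Big|\int V'P\,d\alpha\Big|=o(L^{3/2}\sqrt{\log L}).
\]
Next, $f$ is supported in $\NN_j$, with $\|f\|_1\le CL\log L$ and
$\|f\|_\infty\le CL^{2-2\eta}$. So \eqref{uV} gives
\[
 \int|f|\,|u-V|\,d\nu\le C\|f\|_2+C\sqrt r\,\|f\|_1=o(L^{3/2}).
\]
By Lemma~\ref{l_occ}(b), $L^{-2}\max_{m\le T}|\sum_{k<m}f(\xi_k)|\to0$ in probability. By
Lemma~\ref{l_irr}, the walk visits $\NN_j$ with asymptotic frequency $\IQ_j$. Summing over $j$,
we conclude that, for any fixed $C'$ and uniformly in $m\le T\wedge C'L^2/\log L$,
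\begin{equation}\label{bracket}
 \frac1{L^2}\Big|\sum_{k<m}\sum_jb_j(\xi_k)-2(1-2\eta)\frac{\mathsf w}{\ZZ}\,m\log L\Big|\to0
 \quad\text{in probability}.
\end{equation}

\emph{Step 5: conclusion.} Fix $N$ and take $L=\lceil N\sqrt{n\log n}\,\rceil$, so that
$\log L\sim\frac12\log n$. For $m\le T$, consider the martingale
\[
 \MM_m=\sum_{k<m}\big(\Delta_k\ind_{\KK}(\xi_k,\xi_{k+1})-D_{\KK}(\xi_k)\big).
\]
After time $T$, continue it by independent symmetric steps of size
$((1-2\eta)\mathsf w\ZZ^{-1}\log n)^{1/2}$. Its jumps are $o(L)$. By \eqref{tail},
$D_{\KK}^2\le CL^{-\eta}\sum_jb_j$, so \eqref{bracket} determines its bracket. The invariance
principle for martingales gives
\[
 (n\log n)^{-1/2}\MM_{[n\cdot]}\Rightarrow((1-2\eta)\mathsf w/\ZZ)^{1/2}B .
\]
By Step~2 and \eqref{drift0}, outside an event of vanishing probability,
$\max_{m\le T}|\hat\xi_m-\MM_m|=O_P(\sqrt\eta\,N\sqrt{n\log n})$. Fix a time horizon $t_0$. If
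$T\le nt_0$, then either this error or $\max_{m\le nt_0}|\MM_m|$ exceeds $L/2$. For large $N$ and
small $\eta$, both events have small probability. Letting $n\to\infty$, then $\eta\to0$, then
$N\to\infty$, we obtain the statement for the walk. The statement for the billiard follows by
the same time change as before, with $\mathfrak m=\pi\,\IE|\omega_0|/\ZZ$. \qed

\subsection{Proof of Theorem \ref{t4}}

The construction uses infinitely many well separated scales, as does the counterexample of
\cite{BBT} for random conductances. Consider tubes of the form
\begin{equation}\label{wavy}
 \omega=\{(\alpha,t):|t-s(\alpha)\cos(\alpha+U_0)|<1\},\qquad \tfrac12\le s\le1,\quad|s'|\le C,
\end{equation}
where $U_0$ is uniform on $[0,2\pi]$. They satisfy Condition L with fixed constants.

Where $s\le1-w$, the tube contains the strip $|t|<w$. On the other hand, call an interval of
length $19$ an \emph{$\eps$-gate} if $s\ge1-\eps$ on it. A chord passing over a whole gate has
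height at least $-\eps$ at the maxima of the cosine, and at most $\eps$ at the minima. These
points interlace, so the height is at most $\eps$ in modulus at two fixed points at distance
$\pi$. Hence
\begin{equation}\label{gate}
 \mu\{\ell:I_\ell\text{ contains a given $\eps$-gate}\}\le C\eps^2 .
\end{equation}

Let $L_0=100$. Given $L_{j-1}$, put $w_j=1/L_{j-1}$ and choose $L_j\ge1000L_{j-1}$ so large that
\[
 C_{w_j}L_{j-1}/\log L_j\le1/j,
\]
where $C_w$ is the constant in \eqref{res}. We also arrange that $1/\pi,1/L_1,1/L_2,\dots$ are
rationally independent. Let $\chi_j:\R\to[0,1]$ be smooth and $2L_j$-periodic, equal to $1$ on
$[0,L_j]$ and to $0$ on $[L_j+1,2L_j-1]$, with derivatives bounded uniformly in $j$. Let
$U_j$ be uniform on $[0,2L_j]$, with $U_0,U_1,\dots$ independent, and take
\[
 s(\alpha)=1-\sum_{j\ge1}w_j\chi_j(\alpha+U_j).
\]
The tube is smooth. It is stationary and ergodic, being a function of an irrational flow on a
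torus.

Almost surely, $U_j\le L_j/4$ for infinitely many $j$. Fix such a $j$. Then $\omega$ contains
$[0,3L_j/4]\times(-w_j,w_j)$, while $\chi_j(\cdot+U_j)$ vanishes on $I'=[-0.41L_j,-0.29L_j]$.
Every interval of length $4L_i$ contains one of length $4L_{i-1}$ on which
$\chi_i(\cdot+U_i)$ vanishes. By induction, every subinterval of $I'$ of length $4L_{j-1}$
contains a $(2/L_j)$-gate with integer endpoints.

Let $h_0$ be the function of $\hat x$ that equals $1$ to the left of $I=[-0.4L_j,-0.3L_j]$,
equals $0$ to the right of $I$, and is affine on $I$. The chords with $|\Delta|\le4L_{j-1}$
contribute at most $CL_{j-1}/L_j$ to $\EE(h_0)$. Every longer chord whose projection meets $I$
passes over one of at most $L_j$ gates. By \eqref{gate}, these chords have total measure at most
$C/L_j$. Thus $\EE(h_0)\le CL_{j-1}/L_j$.

Let $h(x)$ be the probability that the walk from $x$ leaves $B_{L_j/2}$ on the left. It is
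harmonic in this box and agrees with $h_0$ outside, so $\EE(h)\le\EE(h_0)$. Also
$h^*(0.6L_j,0)=0$ for large $j$. Now \eqref{res} gives $h^*(0,0)^2\le C/j$. By \eqref{start},
for every regular starting point,
\begin{equation}\label{exit}
 \liminf_{L\to\infty}\Po[\text{the walk leaves $B_L$ on the left}]=0 .
\end{equation}

Suppose that $a_n^{-1}\hat\xi_{[n\cdot]}\Rightarrow B$. Then $a_{n+1}/a_n\to1$ and
$a_{2n}/a_n\to\sqrt2$, so $a_n\to\infty$. We can therefore choose $n=n(L)$ with $a_n/L\to1$. It
follows that the probability in \eqref{exit} tends to $1/2$, a contradiction. \qed

\begin{rem}\label{r_ex}
The family \eqref{wavy} also contains diffusive tubes with infinite second moment. Take a
stationary renewal process, independent of $U_0$, whose spacing $\tau$ has a density and
satisfies $\IE\tau<\infty$ and $\IE[\tau\log\tau]=\infty$. Let $s$ be a smooth stationary function
of this process, equal to $1$ within distance $10$ of the renewal points and to $1/2$ at distance
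more than $11$ from them. By \eqref{gate} with $\eps=0$, almost no chord passes over the gate
around a renewal point. So $F<\infty$, and the quenched invariance principle holds by
Theorem~\ref{t2}. But \eqref{crofton} gives $F\ge c\log\tau$ on the middle third of a long
spacing of length $\tau$. Hence $\langle\Delta^2\rangle=\IE F(0)/\ZZ=\infty$.
\end{rem}

\appendix
\section*{Appendix}

We prove Lemma~\ref{l_vis}. For each $p\in\partial\omega$, the Lipschitz chart provides
$a\in(0,1/2)$ and a unit vector $v$ such that the cone
$\mathcal C_p=\{th:0<t<a,\ h\in\BB(v,a)\}$ satisfies
\[
 (\bar\omega\cap\BB(p,a))+\mathcal C_p\subset\omega,\qquad
 p-\mathcal C_p\subset\R^d\setminus\bar\omega .
\]
It follows that $\nn(x)\cdot v\ge a$ at regular points of $\BB(p,a)$. We are free to decrease
$a$, and under Condition L it can be taken constant. All the constants below depend only on $d$,
$M$, the values of $a$ at $p$ and $q$, and, in part (ii), on $r$. This gives the stated
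uniformity.

\begin{proof}[Proof of \textup{(i)}]
Choose a unit vector $h_0$ with $|h_0-v|\le a/4$ and $|\UU h_0|\ge a/10$. Put $\rho=a^2/100$, and
let $D_t$ be the open $\rho$-neighbourhood of the segment $[p,p+th_0]$. For $t=a/2$, the set
$D_t\setminus\BB(p,a/4)$ lies in $p+\mathcal C_p\subset\omega$. Since the sections are bounded,
there is a largest $t\le C/a$ for which this set lies in $\omega$. Let $D=D_t$. There is a point
$q\in\partial D\cap\partial\omega$ with $|q-p|\ge a/2-\rho$.

Let $\delta\le\rho/2$, $x\in\BB(p,\delta)$ and $w\in\BB(q,\delta)$. The convex set $D$ contains
$\BB(x,\rho/2)$, and $q\in\bar D$. Hence $(1-s)x+sw\in D$ unless $1-s\le2\delta/\rho$. Moreover,
$w-x$ is a positive multiple of a vector in $\BB(v,a/2)$. So there is $A\ge1$, depending only on
$a$ and $M$, with the following property.
\begin{itemize}
\item[$(*)$] Outside $\BB(p,a/4)\cup\BB(q,A\delta)$, the segment $(x,w)$ lies in $\omega$. If
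$x\in\bar\omega$, its part in $\BB(p,a/4)$ lies in $x+\mathcal C_p\subset\omega$ as well.
\end{itemize}

Let $a'\le a/10$ and $v'$ be the cone data at $q$. Fix $\delta$ with $A\delta\le\rho/2$ and
$(A^2+1)\delta<a'$. Put $z=p-\delta v'/2$. The ball $\BB'=\BB(q-\delta v'/2,a'\delta/2)$ lies in
$\BB(q,\delta)\setminus\bar\omega$. By $(*)$, a segment from $z$ to a point of $\BB'$, after
leaving $\BB(p,a/4)$, stays in $\omega$ until it hits $\partial\omega$ at a point
$w\in\BB(q,A\delta)$. Let $W_p$ be the set of regular points obtained in this way. The radial
projection from $z$ is Lipschitz near $q$, and maps $W_p$ onto almost all directions of $\BB'$.
Hence $\nu(W_p)\ge c$.

Let $r=a'\delta/4$, let $x\in\BB(p,r)$ be regular, and let $w\in W_p$. By $(*)$ with $A\delta$ in
place of $\delta$, the segment $(x,w)$ lies in $\omega$ outside $\BB(q,A^2\delta)$. Inside this
ball, write
\[
 x+s(w-x)=\big(z+s(w-z)\big)+(1-s)(x-z).
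\]
The first term lies in $\bar\omega\cap\BB(q,a')$. The second lies in $\mathcal C_q$, because
$x-z\in\frac\delta2\BB(v',a'/2)$. So the whole segment $(x,w)$ lies in $\omega$. Finally,
$(z-w)\cdot\nn(w)\ge0$ gives $(x-w)\cdot\nn(w)\ge(x-z)\cdot\nn(w)\ge a'\delta/4$, and
$(w-x)\cdot\nn(x)\ge c$ since $w-x$ is a multiple of a vector in $\BB(v,a/2)$. Thus
$K(x,w)\ge c$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
The inscribed ball has radius at most $M$. So the midpoint of $[p,q]$ is at distance at least
$r^2/(8M)$ from its boundary. For small $\delta$, the sets $\BB(p,\delta)\setminus\bar\omega$ and
$\BB(q,\delta)\setminus\bar\omega$ contain balls $\BB_p$ and $\BB_q$ of radius $c\delta$. By
convexity, a segment from $\BB_p$ to $\BB_q$ lies in the inscribed ball, except within distance
$A\delta$ of $p$ and of $q$, where $A$ depends only on $r$ and $M$. Choose $\delta$ with
$A\delta<r/4$. Then each such segment contains a chord from $\BB(p,r)$ to $\BB(q,r)$. The lines
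meeting both $\BB_p$ and $\BB_q$ have measure at least $c>0$, which proves the claim.
\end{proof}

\end{document}
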